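\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Hyperplane sections and Halphen's problem]{Hilbert functions of hyperplane sections and Halphen's problem in every projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the general hyperplane section of an integral curve in $\PP^{n+1}$ has a long $h$-vector, then the curve lies on a surface whose degree bounds that $h$-vector from below, entry by entry. This yields a Halphen bound for the genus of curves of degree $d$ lying on no surface of degree less than $s$, which is attained whenever $s$ divides $d$. The bound holds for $d\ge s^2/(n-1)+O_n(s^{3/2})$. Up to the lower order term, this is the analogue of the Gruson--Peskine range in $\PP^3$. It also holds for $d\ge cs(s/n+\log^3 n)$, with $c$ an absolute constant.
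\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\CC$ and fix $n\ge 2$. For a closed subscheme $Z$ of projective space, write $h_Z$ for its Hilbert function, and put
\[
\Delta h_Z(j)=h_Z(j)-h_Z(j-1).
\]
When $Z$ is finite, $\Delta h_Z$ is its {\em $h$-vector}. Our main object is the general hyperplane section $Z\subset\PP^n$ of an integral nondegenerate curve $C\subset\PP^{n+1}$ of degree $d$ and arithmetic genus $g$. It has the Uniform Position Property (UPP): the Hilbert function of a subset depends only on its cardinality. Moreover \cite{EH}
\begin{equation}\label{genus}
g\le\sum_{j\ge1}\bigl(d-h_Z(j)\bigr).
\end{equation}

Which functions $h_Z$ occur, and what do they force on $C$? For $n=2$ the possible $h$-vectors are those of decreasing type \cite{GP,H,MR}, and a flat stretch comes from a curve through $Z$. For $n\ge3$ the Hilbert function alone says much less. Migliore \cite{M} showed that for many $h$-vectors with a long flat stretch, the reduced sets in $\PP^3$ with that $h$-vector form a reducible family. He obtained UPP on one component, when the points can be placed on an integral arithmetically Cohen--Macaulay curve, and asked about it on the other. The theorems of \cite{BGM,AM} do recover a curve from an $h$-vector, but they require two equal consecutive entries, together with maximal growth or a bound on a reduction number.

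The classical test of one's understanding of $h_Z$ is Halphen's problem: bound $g$ when $C$ lies on no surface of degree less than $s$. In $\PP^3$ one has the following.

\begin{theorem}[\cite{GP}, see also \cite{H}]
Suppose $n=2$, $d>s(s-1)$, and $C$ lies on no surface of degree less than $s$. Then $g\le \frac{d^2}{2s}+\frac d2(s-4)+1$, with an explicit improvement when $s\nmid d$.
\end{theorem}

In higher dimension, Eisenbud and Harris \cite{EH} treated $s\le 2n$, for $d$ exponentially large in $n$. They conjectured that a linear bound on $d$ suffices there; see \cite{P,R}. Chiantini, Ciliberto and Di Gennaro \cite{CCD} treated all $s$, under the hypothesis
\begin{equation}\label{ccd}
d>\frac{2s}{n-1}\prod_{i=1}^{n-1}(n!\,s)^{1/i}.
\end{equation}
Here the exponent of $s$ is already $5/2$ in $\PP^4$, and it is unbounded as $n$ grows. The expected extremal curves, on the other hand, exist as soon as $d$ is slightly larger than $s^2/(n-1)$ (Example \ref{ci}). We prove the bound in essentially that whole range.

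Our extremal function is modelled on those of \cite{EH,CCD}. We give it recursively.

\begin{definition}\label{extremal}
Put $\nu=n-1$. For integers $v,c\ge0$ let
\[
F(v)=\sum_{i\ge0}\max\{v-i\nu,0\},\qquad u(c)=\min\{v: F(v)\ge c\}.
\]
For $s\ge n$ define $H=H_{d,s}$ by $H(0)=1$ and
\[
\Delta H(j)=\min\{s,\ j\nu+1,\ u(d-H(j-1))\}\qquad(j\ge1).
\]
Finally, set $G(d,n,s)=\sum_{j\ge1}(d-H(j))$. \qed
\end{definition}

For instance, $n=3$, $s=7$, $d=35$ gives the $h$-vector $(1,3,5,7,7,6,4,2)$ and $G=96$. We will prove the following (cf.\ Corollary \ref{halphen}).

\medskip

\noindent{\bf Theorem.} {\em There are an absolute constant $c$, and a constant $c_n$ depending only on $n$, with this property. Let $s\ge n$, and assume that
\[
d\ge\frac{s^2}{n-1}+c_ns^{3/2}\qquad\hbox{or}\qquad d\ge cs\Bigl(\frac sn+\log^3n\Bigr).
\]
If an integral nondegenerate curve of degree $d$ in $\PP^{n+1}$ lies on no surface of degree less than $s$, then its arithmetic genus is at most $G(d,n,s)$. When $s$ divides $d$, the bound is attained by a smooth curve, and
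\[
G(d,n,s)=\frac{d^2}{2s}+\frac d{2s}(2\pi-2-s)+1,
\]
where $\pi$ is Castelnuovo's bound for curves of degree $s$ in $\PP^n$.}

\medskip

Behind this is a statement about $h$-vectors, Theorem \ref{structure}. It produces a curve through $Z$, and a surface through $C$, from the length of the $h$-vector alone. It also gives a lifting theorem (Corollary \ref{lifting}) and a numerical restriction on $h_Z$ in the spirit of decreasing type (Corollary \ref{numerical}).

As in \cite{EH,CCD}, we cut $Z$ out by hypersurfaces of small degree. B\'ezout's theorem would bring in the product of their degrees, as in (\ref{ccd}). We use only their sum. Two further ingredients are needed. First, we pass to projections to $\PP^k$, with $k$ of order $\log n$, and reassemble the varieties found there. Second, in our range the curve through $Z$ may fail to be normal in the relevant degrees. We get around this by realizing the linear relations among the points of $Z$ as differentials on that curve.

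\section{Preliminaries}

For a finite set $Z\subset\PP^k$, let $B_Z(j)$ be the scheme defined by the forms of degree $j$ vanishing on $Z$. We use a version of Petrakiev's symmetric position \cite{P}.

\begin{definition}
A set $Z\subset\PP^k$ of $d$ points is {\em symmetric} if every permutation of $Z$ is induced by a field automorphism of $\CC$, acting on coordinates. An object is {\em invariant} if it is preserved by every automorphism preserving $Z$. For symmetric $Z$, let $e_Z(j)$ and $\tau_Z(j)$ be the dimensions of $B_Z(j)$ and of its Zariski tangent space at a point of $Z$. They do not depend on the point. \qed
\end{definition}

Let $C$ be defined over a countable algebraically closed field $k_0$. Take a hyperplane whose coefficients are algebraically independent over $k_0$, and identify it with $\PP^n$ by dropping a coordinate. The resulting section of $C$ is symmetric, because the monodromy group is the full symmetric group \cite{H}. From now on ``the general hyperplane section'' means this one.

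A symmetric set has UPP. Its image under a linear projection with rational coefficients, injective on $Z$, is again symmetric. Rational points are Zariski dense, so a general projection can be chosen in this way, and we do so whenever symmetry is used. Similarly, invariant forms are dense in $(I_Z)_j$, since the reduced echelon basis is invariant. A nonempty proper subset of $Z$ has at least $d$ images under permutations. Hence:
\begin{equation}\label{components}
\parbox{.8\textwidth}{if an invariant closed set has fewer than $d$ irreducible components, then each component that meets $Z$ contains $Z$.}
\end{equation}

The first lemma is Castelnuovo's. A product of vector spaces means the span of the products of their elements.

\begin{lemma}\label{product}
Let $U,V$ be nonzero spaces of functions on a finite set $D$. Suppose that $U$ has no common zero, and that no nonzero element of $V$ has $\dim V$ zeros. Then $\dim UV\ge\min\{|D|,\dim U+\dim V-1\}$.
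\end{lemma}

\begin{proof}
Choose $D_1\subset D$ such that $U\to\CC^{D_1}$ is bijective. Choose a disjoint set $D_2$ of $\min\{|D|-\dim U,\dim V-1\}$ points. Some $v\in V$ vanishes exactly on $D_2$. The map $UV\to\CC^{D_2}$ is onto, and its kernel contains $vU$, which has dimension $\dim U$.
\end{proof}

Suppose $Z$ has UPP and $h_Z(\sigma)<d$. The lemma gives $\lfloor\sigma/i\rfloor(h_Z(i)-1)<d$. Since $\sigma<d$, it follows that
\begin{equation}\label{linear}
h_Z(i)\le 3di/\sigma\qquad(1\le i\le\sigma).
\end{equation}
Applied to a general hyperplane section of an integral nondegenerate curve $X\subset\PP^n$ of degree $t$, the lemma gives
\begin{equation}\label{castelnuovo}
\Delta h_X(j)\ge\min\{t,j\nu+1\}.
\end{equation}
We also use the following standard estimate, obtained by cutting with one hyperplane at a time. If $W$ is reduced of pure dimension $e$, and $e$ hyperplanes meet it in a finite set $D$, then
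\begin{equation}\label{section}
h_W(j)\ge h_D(i)\binom{j-i+e}{e}\qquad(0\le i\le j).
\end{equation}

The next lemma is a known form of the Cayley--Bacharach theorem (cf.\ \cite{CP}).

\begin{lemma}\label{isolated}
Consider $k$ forms on $\PP^k$ whose degrees add up to at most $m$. The isolated points of their common zero set impose independent conditions on forms of degree $m$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the Koszul complex of the forms. We have $H^i(\mathcal K^{-i}(m))=0$ for all $i>0$, so $H^0(\cO(m))\to\mathbb H^0(\mathcal K(m))$ is onto. In the derived category, $\mathcal K$ splits according to the connected components of the zero set. The summand at an isolated point is the local ring of the zero scheme there.
\end{proof}

We now bound tangent spaces, by a count in the style of Terracini.

\begin{lemma}\label{tangent}
Let $Z\subset\PP^k$ be symmetric, $i\ge1$, $w=h_Z(i)$ and $\tau=\tau_Z(2i)$. Then $\tau<w$ and
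\[
h_Z(2i)\ge\sum_{a=1}^{w}\min\{a,\tau+1\}.
\]
In particular $h_Z(2i)>(\tau+1)w/2$, and $h_Z(2i)\ge3w-3$ if $\tau\ge2$.
\end{lemma}

\begin{proof}
Let $V$ be the degree $i$ part of the coordinate ring of $Z$. For $p\in Z$, let $T_p\subset\CC^{k+1}$ be the affine tangent space to $B_Z(2i)$, which has dimension $\tau+1$. Differentiation at $p$ gives well defined maps from $V$ and from $V^2$ to $T_p^*$. The first is onto. Its kernel $N_p$ has dimension $w-\tau-1$, and vanishes at $p$ by Euler's formula. So some $w-\tau-1$ points of $Z\setminus\{p\}$ impose independent conditions on $N_p$. By symmetry, any $w-\tau-1$ such points do.

Choose distinct $p_1,\dots,p_w\in Z$. Let $V_a\subset V$ be the subspace vanishing at $p_1,\dots,p_a$. It has dimension $w-a$, so its image in $T^*_{p_{a+1}}$ has dimension $\min\{w-a,\tau+1\}$. Multiplying by an element of $V_a$ that is nonzero at $p_{a+1}$, we see that the image of $V_a^2$ is at least as large. The image of $V_{a+1}^2$ is zero. Now sum over $0\le a<w$.
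\end{proof}

The last lemma of this section explains the function $u$.

\begin{lemma}\label{restriction}
Let $X\subset\PP^n$ be an integral nondegenerate curve of degree $t$, with normalization $\widetilde X$. Let $M$ be a space of sections of a line bundle $L$ on $\widetilde X$. Then the restriction of $M$ to a general hyperplane section has rank at least $\min\{t,u(\dim M)\}$.
\end{lemma}

\begin{proof}
Let $x$ be a general linear form, with divisor $D$. Put
\[
M_i=\{\varphi\in H^0(L(-i)):x^i\varphi\in M\},\qquad\rho_i=\dim M_i|_D .
\]
Then $\dim M=\sum_{i\ge0}\rho_i$. The spaces $M_{i+1}$ have constant dimension near $x$. So, given $\varphi\in M_{i+1}$ and a linear form $y$, there is a family $\varphi_\varepsilon$ with $\varphi_0=\varphi$ and $(x+\varepsilon y)^{i+1}\varphi_\varepsilon\in M$. Differentiating at $\varepsilon=0$ gives $(i+1)y\varphi+x\varphi'\in M_i$. Thus $yM_{i+1}|_D\subset M_i|_D$ for every $y$.

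If $\rho_{i+1}>0$, then $M_{i+1}|_D$ has no common zero, by monodromy. The points of $D$ are in linearly general position in their hyperplane, so Lemma \ref{product} gives $\rho_i\ge\min\{t,\rho_{i+1}+\nu\}$. If $\rho_0<t$, induction yields $\rho_i\le\max\{\rho_0-i\nu,0\}$ for all $i$. Then $\dim M\le F(\rho_0)$.
\end{proof}

\section{Basic Construction}

Our aim in this section is to find a curve through $Z$ with controlled equations.

\begin{definition}
Let $Z\subset\PP^n$ be symmetric. A {\em carrier of level $q$} for $Z$ is an integral curve $X\supset Z$ such that:
\begin{enumerate}
\item $\tau_Z(q)\le1$;
\item some linear forms define a finite birational morphism from $X$ onto a curve $X'\subset\PP^k$, and there are $k-1$ forms vanishing on $X'$, with degrees adding up to at most $q$, whose differentials are independent at the image of each point of $Z$. \qed
\end{enumerate}
\end{definition}

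\begin{lemma}\label{curve}
Let $Z\subset\PP^k$ be symmetric, with $h_Z(\sigma)<d$, and let $9i\le\sigma$. Suppose there are $k-1$ forms vanishing on $Z$, with degrees adding up to at most $i$, whose zero set has dimension one at each point of $Z$. Then, near $Z$, the scheme $B_Z(8i)$ is smooth and agrees with an integral curve $X\supset Z$. The degree $t$ of $X$ satisfies $t<4d/\sigma$ and $h_Z(4i)\ge t(3i+1)$.
\end{lemma}

\begin{proof}
If $e_Z(8i)=0$, then one more form, of degree $8i$, isolates the points of $Z$. Lemma \ref{isolated} gives $h_Z(9i)=d$, which is false. So $e_Z(8i)=1$.

Let $Y$ be the union of the reduced components of $B_Z(8i)$ meeting $Z$. They are also components of the zero set of the given forms. By Lemma \ref{isolated}, a general hyperplane section of $Y$ imposes independent conditions in degree $i$. Therefore
\[
h_Z(j)\ge h_Y(j)\ge(j-i+1)\deg Y\qquad(i\le j\le8i).
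\]
Taking $j=8i$ and using (\ref{linear}), we get $\deg Y<4d/\sigma<d$. By (\ref{components}), any component $X$ of $Y$ contains $Z$. If $t$ is its degree, then
\begin{equation}\label{doubling}
h_Z(8i)\le8it+1<3t(3i+1)-3\le3h_Z(4i)-3 .
\end{equation}
Lemma \ref{tangent} now gives $\tau_Z(8i)=1$, which finishes the proof.
\end{proof}

Applied in $\PP^n$, this lemma needs $\sigma$ to be at least of order $n$. We will therefore apply it to projections of $Z$, and we need a way to return to $\PP^n$.

\begin{notation}
Let $A$ be the space of linear forms on $\PP^n$, and let $Z$ be symmetric. For $\bx\in A^{k+1}$ with no common zero on $Z$, let $\bx(Z)\subset\PP^k$ be the image of $Z$. When a degree $j$ is fixed, write $B(\bx)$ for the support of $B_{\bx(Z)}(j)$. For general $\bx$, put $Z_k=\bx(Z)$ and $e_k(j)=e_{Z_k}(j)$. We allow $k>n$. Note that $h_{Z_k}\le h_Z$. \qed
\end{notation}

Let $(\bx,\bz)\in A^{k+1}\times A^l$ be general. The formation of $B(\bx,\bz)$ commutes with the action of $GL_{k+l+1}$. So the coordinate projection to $\PP^k$ is general with respect to this set. Consequently:
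\begin{equation}\label{projection}
\parbox{.8\textwidth}{each component of $B(\bx,\bz)$ of dimension less than $k$ maps finitely and birationally onto a subvariety of $B(\bx)$.}
\end{equation}
In particular, $e_{k+1}(j)\le e_k(j)$ whenever $e_{k+1}(j)<k$.

\begin{lemma}\label{gluing}
Fix $j$ and $p\in Z$. Suppose that $l\ge2$ and $e_k(j)=e_{k+1}(j)=e_{k+l}(j)=e<k$. For general $\bx\in A^{k+1}$, there is an integral variety $W\subset\PP^n$ of dimension $e$ through $p$ such that:
\begin{enumerate}
\item $\bx$ maps $W$ finitely and birationally onto a component of $B(\bx)$;
\item for general $\bz\in A^l$, the forms $(\bx,\bz)$ map $W$ into $B(\bx,\bz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_m$ be the normalizations of the $e$-dimensional components of $B(\bx)$ through $\bx(p)$. Put $L_a=H^0(W_a,\cO(1))$, and write $x_i$ also for the coordinates on $W_a$. Let $\Sigma_a\subset A\times L_a$ consist of the pairs $(z,\lambda)$ such that the image of $W_a$ under $(\bx,\lambda)$ lies in $B(\bx,z)$ and contains $(\bx,z)(p)$. This set is constructible. Its fibre over a general $z$ is finite, because such an image is a component of $B(\bx,z)$ and determines $\lambda$.

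Let $\bz$ be general. By (\ref{projection}), there are an index $a$ and $\lambda_1,\dots,\lambda_l\in L_a$ such that $(\bx,\lambda_1,\dots,\lambda_l)$ maps $W_a$ onto a component of $B(\bx,\bz)$ through the image of $p$. The linear span of all the pairs $(x_i,x_i)$ and $(z_i,\lambda_i)$ then lies in $\Sigma_a$. Hence it lies in an irreducible component $T$ of $\overline\Sigma_a$ dominating $A$. There are finitely many choices of $(a,T)$, so one choice works for general $\bz$.

Since $T\to A$ is generically finite, the pairs $((z_1,\lambda_1),(z_2,\lambda_2))$ obtained in this way are dense in $T\times T$. Thus $T$ contains the span of any two of its points, and is a linear space. It is therefore the graph of a linear map $\phi:A\to L_a$, with $\phi(x_i)=x_i$ and $\phi(z_i)=\lambda_i$.

Let $W$ be the image of the morphism $W_a\to\PP^n$ defined by $\phi$. Then (1) and (2) hold. For general $z$, the point $(\bx,z)(p)$ lies in the image of $W$. Only finitely many points of $W$ lie over $\bx(p)$, and a general $z$ separates $p$ from any of them other than $p$. So $p\in W$.
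\end{proof}

\begin{proposition}\label{carrier}
There is an absolute constant $c$ with the following property. Let $Z\subset\PP^n$ be a nondegenerate symmetric set of $d$ points. Suppose that $h_Z(\sigma)<d$ for some
\begin{equation}\label{key}
\sigma\ge c\bigl(\sqrt{d/n}+\log^3n\bigr).
\end{equation}
Then $Z$ has a carrier of degree $t<4d/\sigma$ and level $q$, with $q+1\le\sigma/4$.
\end{proposition}

\begin{proof}
Put
\[
\beta=\frac{3d}{n\sigma},\qquad\ell=\lceil\log_2(n+1)\rceil,\qquad\mu=\beta+\ell^3 .
\]
By (\ref{linear}), $h_Z(i)\le\beta ni$ for $1\le i\le\sigma$. In particular $\beta>1$. Every degree used below is $O(\mu)$, with an absolute implied constant. By (\ref{key}), $\mu/\sigma$ is as small as we wish once $c$ is large. So we may assume that all these degrees are less than $\sigma/9$.

\medskip

\noindent{\bf Claim 1:} {\em There is $j_1\ge2\ell$ with $\ell j_1\le2\mu$ such that $\tau_{Z_k}(j_1)\le62$ for all $k\ge\ell$.}

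Let $r$ be the least integer with $16^r\ge\beta\ell$, and put $j_1=2^r\ell$. Then $r\ge1$ and $\ell j_1\le2\beta^{1/4}(\ell^3)^{3/4}\le2\mu$. A general $\bx$ sends $n+1$ independent points of $Z$ to general points of $\PP^k$. Since $\binom{k+\ell}{\ell}\ge2^\ell\ge n+1$, we get $h_{Z_k}(\ell)>n$. Therefore
\[
h_{Z_k}(2^r\ell)/h_{Z_k}(\ell)\le2^r\beta\ell\le32^r .
\]
So $h_{Z_k}(2i)\le32h_{Z_k}(i)$ for some $i\le j_1/2$. The claim follows from Lemma \ref{tangent}.

\medskip

Now set $l=\ell+64$, $K=64l$ and $j_2=\max\{j_1,\lfloor512\beta\rfloor+1\}$.

\medskip

\noindent{\bf Claim 2:} {\em $e_k(j_2)\le1$ for all $k\ge K$.}

For $k\ge l$ the numbers $e_k(j_2)$ lie between $0$ and $62$, and they are nonincreasing by (\ref{projection}). So they have a constant value $e$ on some interval $[k,k+l]\subset[l,K]$. Suppose that $e\ge2$. Apply Lemma \ref{gluing} at each point of $Z$, and let $W$ be the union of the resulting varieties. It has pure dimension $e$ and spans $\PP^n$.

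Let $D$ be the section of $W$ by general forms $z_1,\dots,z_e$. We show that $D$ contains at least $(n+1)/(e+1)$ independent points. Add the components of $W$ one at a time, measuring spans as vector spaces. Suppose that a component raises the dimension of the span by $\delta>0$. Its section is nonempty and avoids the span of the earlier components. This section also spans a subspace of codimension $e$ in the span of the component. So it contributes at least $\max\{1,\delta-e\}\ge\delta/(e+1)$ new independent points, as required.

There remain at least $\ell+1$ general forms $z_{e+1},\dots,z_l$. They send these independent points to general points, which impose independent conditions in degree $\ell$. The image of $W$ under $(\bx,\bz)$ lies in $B(\bx,\bz)$. Applying (\ref{section}) to this image gives
\[
\beta nj_2\ge h_Z(j_2)\ge\frac n{64}\binom{j_2-\ell+2}{2}\ge\frac{nj_2^2}{512}.
\]
This contradicts the choice of $j_2$, and proves Claim 2.

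\medskip

Set $i_0=(K+2)j_1+61j_2$, so that $i_0=O(\mu)$.

\medskip

\noindent{\bf Claim 3:} {\em There is an integral curve $X\supset Z$ of degree $t<4d/\sigma$ that maps finitely and birationally onto a component $X'$ of $B_{Z_K}(8i_0)$. Moreover $\tau_{Z_K}(8i_0)=1$ and $\tau_Z(8i_0)\le1$.}

Let $k\in\{K,K+1,K+2\}$. Take $k-62$ general forms of degree $j_1$ and $61$ general forms of degree $j_2$ through $Z_k$. By Claims 1 and 2, their zero set has dimension one at each point of $Z_k$. Hence Lemma \ref{curve} applies to $Z_k$ with $i=i_0$, and $e_k(8i_0)=1$.

Lemma \ref{gluing}, with two additional forms, now gives a curve $X\subset\PP^n$. It maps finitely and birationally onto the curve $X'$ that Lemma \ref{curve} attaches to $Z_K$, so it has the same degree $t$. For general $z$, its image under $(\bx,z)$ is the curve attached to $Z_{K+1}$, and this contains all of $Z_{K+1}$. As at the end of the proof of Lemma \ref{gluing}, it follows that $Z\subset X$. Finally, $h_Z(4i_0)\ge h_{Z_K}(4i_0)\ge t(3i_0+1)$. So (\ref{doubling}) holds for $Z$ itself, and $\tau_Z(8i_0)\le1$. This proves Claim 3.

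\medskip

Take $K-62$ general forms of degree $j_1$ and $61$ general forms of degree $8i_0$ through $Z_K$. They vanish on $X'$. By Claims 1 and 3, their differentials are independent at each point of $Z_K$. So $X$ is a carrier whose level $q$ is the sum of their degrees, and $q=O(\mu)$.
\end{proof}

\section{Main results}

Throughout this section, $Z\subset\PP^n$ is the general hyperplane section of an integral nondegenerate curve $C\subset\PP^{n+1}$ of degree $d$. We write $b_j=d-h_Z(j)$. We begin by showing that a carrier controls the end of the $h$-vector.

\begin{proposition}\label{tail}
If $Z$ has a carrier $X$ of degree $t$ and level $q$, then
\[
\Delta h_Z(j)\ge\min\{t,u(b_{j-1})\}\qquad\hbox{for all }j>q.
\]
\end{proposition}

\begin{proof}
Let $X'\subset\PP^k$ and $f_2,\dots,f_k$ be the curve and the forms in the definition of a carrier. Then $X'$ is smooth at the image of $Z$, so we may regard $Z$ as a divisor on the normalization $\widetilde X$. Choose general coordinates $y_0,\dots,y_k$. The map $(y_0:y_1):\widetilde X\to\PP^1$ has degree $t$. Let $R$ be its ramification divisor, so that $\cO(R)\cong\omega(2)$, where $\omega$ is the canonical bundle of $\widetilde X$. Put
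\[
J=\det(\partial f_a/\partial y_b)_{2\le a,b\le k},\qquad E=\operatorname{div}(J)-R .
\]
The tangent lines to $X'$ at the points of $Z$ miss $\{y_0=y_1=0\}$. So both $\operatorname{div}(J)$ and $R$ are disjoint from $Z$.

We first show that every section of $\cO(j)(-E)$ is the restriction of a form of degree $j$. This is the classical trace formula for the different. For points $P,Q\in\CC^{k+1}$ with the same coordinates $y_0,y_1$, write
\[
f_a(P)-f_a(Q)=\sum_{b=2}^kf_{ab}(P,Q)\bigl(y_b(P)-y_b(Q)\bigr),
\]
with homogeneous polynomials $f_{ab}$, and put $\Theta=\det(f_{ab})$. If $P$ and $Q$ lie on the cone over $X'$, then $\Theta(P,Q)=0$ for $P\ne Q$, while $\Theta(P,P)=J(P)$. So for $\varphi\in H^0(\cO(j-\deg J)(R))$ and general $P$ on the cone,
\[
J(P)\varphi(P)=\sum_Q\Theta(P,Q)\varphi(Q),
\]
where $Q$ runs over the $t$ points of the cone with the same $y_0,y_1$ as $P$. Expand the right side in the monomials in $y_2(P),\dots,y_k(P)$. The coefficients are traces of sections of twists of $\cO(R)$, so they are forms in $y_0,y_1$. Thus $J\varphi$ is the restriction of a form, as asserted.

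Let $M_j\subset H^0(\cO_Z(j))^*$ be the annihilator of the forms of degree $j$. It has dimension $b_j$. For $j\ge q$, the bundle $\omega(E)(-j)\cong\cO(\deg J-2-j)$ has no sections. Taking residues along $Z$ and using Serre duality, we get an exact sequence
\[
0\to H^0\bigl(\omega(E+Z)(-j)\bigr)\to H^0(\cO_Z(j))^*\to H^0\bigl(\cO(j)(-E)\bigr)^* .
\]
By the previous paragraph, $M_j$ maps to zero on the right. So for $j\ge q$ we may identify $M_j$ with a space of sections of $\omega(E+Z)(-j)$, compatibly with multiplication by linear forms.

Let $j>q$, and let $x$ be a general linear form on $\PP^n$. The subspace $xM_j\subset M_{j-1}$ has dimension $b_j$ and vanishes on the divisor of $x$. Lemma \ref{restriction}, applied to $M_{j-1}$, gives $b_{j-1}-b_j\ge\min\{t,u(b_{j-1})\}$.
\end{proof}

Next we let the hyperplane move. The argument follows the infinitesimal approach to Laudal's lemma in \cite{GP2,CC}.

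\begin{proposition}\label{surface}
Suppose $Z$ has a carrier $X$ of degree $t$ and level $q$, with $(q+1)t<d$. Then $X$ is the hyperplane section of an integral surface of degree $t$ containing $C$, and
\begin{equation}\label{pointwise}
\Delta h_Z(j)\ge\min\{t,\ j\nu+1,\ u(d-h_Z(j-1))\}\qquad\hbox{for all }j\ge1.
\end{equation}
\end{proposition}

\begin{proof}
By B\'ezout's theorem, $I_Z$ and $I_X$ agree in degrees at most $q+1$. So (\ref{pointwise}) follows from (\ref{castelnuovo}) and Proposition \ref{tail}. Also, $B_Z(q)$ agrees with $X$ near $Z$, since $\tau_Z(q)\le1$.

Let $\mathcal I$ be the variety of pairs $(P,\lambda)$, where $P\in\PP^{n+1}$ and $\lambda$ is a linear form with $\lambda(P)=0$. Choose polynomials $f_a(P,\lambda)$ over $k_0$, homogeneous of degree $q$ in $P$, that span $(I_Z)_q$ on the generic hyperplane. They vanish at every point of $\mathcal I$ with $P\in C$. The geometric generic fibre of their zero scheme, over the space of forms $\lambda$, is $B_Z(q)$. Hence $X$ lies in a component $\mathcal X$ of this zero scheme that is generically reduced, is defined over $k_0$, and has dimension $n+3$.

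For two coordinates $x,y$ on $\PP^{n+1}$, consider the derivation
\[
\xi=x(P)\,\partial_y-y(P)\,\partial_x ,
\]
where $\partial_x$ differentiates with respect to $\lambda$ in the direction $x$. These derivations fix $P$, and they span the tangent spaces to the fibres of $\mathcal I\to\PP^{n+1}$. So $\xi f_a$ again vanishes when $P\in C$. It has degree $q+1$ in $P$, so it vanishes on $X$, and therefore on $\mathcal X$. Thus every $\xi$ is tangent to $\mathcal X$ at a general point.

The fibres of $\mathcal I\to\PP^{n+1}$ have dimension $n+1$. By generic smoothness, the closure $S$ of the image of $\mathcal X$ has dimension at most two. Comparing dimensions, $S$ is a surface and $\mathcal X$ is its full preimage. The general hyperplane section of $S$ is integral and contains $X$, so it equals $X$. Finally, $S$ is defined over $k_0$ and contains $Z$, so it contains $C$.
\end{proof}

\begin{theorem}\label{structure}
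There are an absolute constant $c$, and a constant $c_n$ depending only on $n$, with the following property. Assume one of these conditions:
\begin{itemize}
\item[(a)] $h_Z(\sigma)<d$ for some $\sigma\ge c(\sqrt{d/n}+\log^3n)$;
\item[(b)] $\sum_{j\ge1}(d-h_Z(j))>d^{3/2}/\sqrt{n-1}+c_nd$.
\end{itemize}
Then $C$ lies on an integral surface whose degree $t$ satisfies (\ref{pointwise}). In case (a), $t<4d/\sigma$.
\end{theorem}

\begin{proof}
Case (a) follows from Propositions \ref{carrier} and \ref{surface}.

Assume (b). In this proof, implied constants depend only on $n$. Since $\sum b_j<d^2$, we may assume that $d$ is large by taking $c_n$ large. Let $\sigma$ be the last degree with $b_\sigma>0$. Then $\sum b_j\le\sigma d$, so $\sigma\ge\sqrt{d/\nu}$. Put
\[
j_0=\left\lfloor\frac{\sqrt{d/\nu}}{40n^2}\right\rfloor .
\]

\medskip

\noindent{\underline{Case 1}}: $e_Z(j_0)\le1$.

Apply Lemma \ref{curve} in $\PP^n$ to $\nu$ general forms of degree $j_0$ through $Z$. It gives a curve of degree $t<4d/\sigma$, which is cut out near $Z$ by $\nu$ forms of degree $8\nu j_0$. This is a carrier of level $q=8\nu^2j_0\le\sigma/5$. As $d$ is large, $(q+1)t<d$, and Proposition \ref{surface} applies.

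\medskip

\noindent{\underline{Case 2}}: $e_Z(j_0)\ge2$.

Let $W$ be the union of the reduced components of $B_Z(j_0)$ of dimension $e=e_Z(j_0)$ that meet $Z$. Use (\ref{section}) with $i=\lfloor j_0/2\rfloor$ and $h_D(i)\ge\min\{\deg W,i+1\}$. Since $h_W(j_0)\le d$, we find that $e=2$ and $\deg W=O(1)$. Also $h_Z(j_0)\ge j_0^2/2$, so (\ref{linear}) gives $\sigma=O(\sqrt d)$.

Cones of degree $\deg W$ cut out $W$ as a set, and as a scheme at its smooth points \cite{Mu}. Hence the singular locus of $W$ is cut out by forms of bounded degree. It cannot contain $Z$, because $e_Z(j_0)=2$. By symmetry it is disjoint from $Z$. Then (\ref{components}) shows that $W$ is irreducible. It is nondegenerate, so (\ref{section}) gives $h_W(j)\ge\nu j^2/2$.

Let $a$ be the largest degree with $W\subset B_Z(a)$. We have
\begin{equation}\label{head}
b_j\le d-\nu j^2/2\quad(j\le a),\qquad j_0\le a\le\sqrt{2d/\nu}.
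\end{equation}
Choose $f\in(I_Z)_{a+1}$ not vanishing on $W$. Let $m$ be the least multiplicity of $f|_W$ at a point of $Z$. The forms of degree $\sigma+2$ through $Z$ cut out $Z$. Intersecting with a general one gives $md\le(a+1)(\sigma+2)\deg W$. So $m=O(1)$.

Choose forms $g_1,\dots,g_{n-2}$ of bounded degree that vanish on $W$ and have independent differentials along $Z$. For general linear forms $y,y'$, the Jacobian determinant of $(g_1,\dots,g_{n-2},f,y,y')$ is a derivative of $f$ in a general direction tangent to the cone over $W$. Replacing $f$ by this determinant lowers its multiplicities along $Z$ by one, and changes its degree by $O(1)$. After $m-1$ steps we have a form through $Z$, of degree $a+O(1)$, whose restriction to $W$ has nonzero differential at some point of $Z$.

By symmetry, a general invariant form through $Z$ of that degree has nonzero differential on $W$ at every point of $Z$. It cuts $W$ in a curve of degree $O(\sqrt d)<d$. By (\ref{components}), a component of this curve contains $Z$. This component is a carrier, of some degree $t$ and of level $q$ with $a\le q\le a+O(1)$.

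If $(q+1)t<d$, we are done by Proposition \ref{surface}. Suppose instead that $t\ge d/(q+1)$. We will contradict (b). For $j\ge q$, (\ref{head}) gives
\[
\sqrt{2\nu b_j}\le\sqrt{2\nu d-\nu^2a^2}\le d/a\le t+O(1).
\]
The middle inequality here is $(d/a-\nu a)^2\ge0$. Now $u(b)=\sqrt{2\nu b}+O(1)$. So Proposition \ref{tail} gives $b_j-b_{j+1}\ge\sqrt{2\nu b_j}-O(1)$ for $j\ge q$, and hence
\[
b_j^{3/2}-b_{j+1}^{3/2}\ge\tfrac32\sqrt{2\nu}\,b_j-O(\sqrt d).
\]
Sum this over $q\le j\le\sigma$, and use (\ref{head}) for the earlier degrees. Writing $a=x\sqrt{d/\nu}$, we obtain
\begin{align*}
\sum_{j\ge1}b_j&\le da-\frac{\nu a^3}6+\frac2{3\sqrt{2\nu}}\Bigl(d-\frac{\nu a^2}2\Bigr)^{3/2}+O(d)\\
&=\frac{d^{3/2}}{\sqrt\nu}\Bigl(x-\frac{x^3}6+\frac{(2-x^2)^{3/2}}6\Bigr)+O(d).
\end{align*}
The function in parentheses has derivative $\frac12\sqrt{2-x^2}\,(\sqrt{2-x^2}-x)$. Its maximum on $[0,\sqrt2]$ is therefore $1$, attained at $x=1$. This contradicts (b) when $c_n$ is large.
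\end{proof}

Before deducing the genus bound, we describe curves that attain it.

\begin{example}\label{ci}
Let $X\subset\PP^n$ be a smooth curve of degree $s$ and maximal genus $\pi$. It is arithmetically Cohen--Macaulay, with $\Delta h_X(j)=\min\{s,j\nu+1\}$, and $2\pi=s^2/\nu+O(s)$; see \cite{EH}. Let $C$ be the intersection of the cone over $X$ with a general hypersurface of degree $m\ge s/\nu+2$. Then $C$ is smooth, integral and arithmetically Cohen--Macaulay, of degree $d=ms$. Its $h$-vector is
\[
\Delta h_Z(j)=\min\{s,j\nu+1\}\quad(j<m),\qquad\Delta h_Z(m+i)=\max\{s-1-i\nu,0\}\quad(i\ge0).
\]
Thus $b_{j-1}=F(\Delta h_Z(j))$ for $j\ge m$, and $b_{j-1}>F(s-1)$ for $j<m$. It follows that $h_Z=H_{d,s}$. Equality holds in (\ref{genus}), and the Hurwitz formula for $C\to X$ gives
\begin{equation}\label{formula}
G(d,n,s)=g=\frac{d^2}{2s}+\frac d{2s}(2\pi-2-s)+1 .
\end{equation}
The ideal of the cone is generated in degrees at most $m$. By B\'ezout's theorem, $C$ therefore lies on no surface of degree less than $s$. \qed
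\end{example}

In the corollaries, the constants of Theorem \ref{structure} are enlarged as needed.

\begin{corollary}\label{halphen}
Let $s\ge n$, and suppose that $C$ lies on no surface of degree less than $s$. If
\[
d\ge cs\Bigl(\frac sn+\log^3n\Bigr)\qquad\hbox{or}\qquad d\ge\frac{s^2}{n-1}+c_ns^{3/2},
\]
then $g\le G(d,n,s)$. The bound is attained when $s$ divides $d$.
\end{corollary}

\begin{proof}
Since $F$ is strictly increasing, $0\le u(b+1)-u(b)\le1$. So for each $j$, the map
\[
b\longmapsto b-\min\{s,j\nu+1,u(b)\}
\]
is nondecreasing. This has two consequences, both by induction on $j$. First, $G(d,n,s)$ is nondecreasing in $d$. Second, if (\ref{pointwise}) holds with $t\ge s$, then $h_Z\ge H_{d,s}$, and so $g\le G(d,n,s)$ by (\ref{genus}). It is therefore enough to show that $g>G(d,n,s)$ implies one of the hypotheses of Theorem \ref{structure}.

Assume the first inequality on $d$. Since $H_{d,s}(j)\le js+1$, we have
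\[
G(d,n,s)\ge\frac{(d-1-s)^2}{2s}\ge\frac{d^2}{4s}.
\]
By (\ref{genus}), $h_Z(\sigma)<d$ for some $\sigma>d/4s$. Then $\sigma>\frac c4\log^3n$ and $\sigma^2>\frac c{16}\cdot\frac dn$. This gives (a) when $c$ is large.

Assume the second inequality. Applying (\ref{formula}) in degree $s\lfloor d/s\rfloor$, we get
\[
G(d,n,s)\ge\frac{d^2}{2s}+\frac{ds}{2\nu}-O(d)=\frac{d^{3/2}}{\sqrt\nu}+\frac d{2s}\Bigl(\sqrt d-\frac s{\sqrt\nu}\Bigr)^2-O(d).
\]
If $c_n\ge N^2+2N$, then $\sqrt d-s/\sqrt\nu\ge N\sqrt s$. Taking $N$ large in terms of $n$ and using (\ref{genus}), we obtain (b).

The last assertion is Example \ref{ci}.
\end{proof}

\begin{corollary}\label{lifting}
Suppose that $Z$ lies on an integral curve $Y$ of degree $s$, and that $d\ge cs(s/n+\log^3n)$. Then $Y$ is the hyperplane section of a surface containing $C$.
\end{corollary}

\begin{proof}
Put $\sigma=\lfloor(d-2)/s\rfloor$. Then $h_Z(\sigma)\le\sigma s+1<d$, and (\ref{key}) holds as in the previous proof. Let $X$ be the carrier from Proposition \ref{carrier}, of level $q$. Since $qs<d$, we have $Y\subset B_Z(q)$. This scheme agrees with $X$ near $Z$, so $Y=X$. Now apply Proposition \ref{surface}.
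\end{proof}

\begin{corollary}\label{numerical}
Let $(1,a_1,\dots,a_r)$ be the $h$-vector of $Z$, with $a_r>0$. If $r>c(\sqrt{d/n}+\log^3n)$, then for $1\le j\le r$,
\[
a_j\ge\min\Bigl\{\frac{a_1+\dots+a_r}r,\ j(n-1)+1,\ u(a_j+\dots+a_r)\Bigr\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{structure} with $\sigma=r-1$. The set $Z$ lies on an integral curve of degree $t$, so $d=h_Z(r)\le rt+1$.
\end{proof}

\begin{remark}
The quantity $s^2/(n-1)$ is where the problem changes character. For $s\ge2n+1$, the curve $X$ of Example \ref{ci} lies on a surface of degree $n-1$. The curve $C$ built from it then lies on a surface of degree $(n-1)m$, and this is less than $s$ exactly when $d<s^2/(n-1)$.

Some points are not settled here. We do not know whether the term $s^{3/2}$ can be replaced by a multiple of $s$, as it can in $\PP^3$. We have not shown that $G(d,n,s)$ is attained when $s\nmid d$. For $s\le2n$, our hypothesis becomes $d\ge cn\log^3n$, which is short of the linear bound conjectured in \cite{EH}. Finally, the proofs use the symmetry of a general hyperplane section, so they do not apply as they stand to an arbitrary set with UPP. \qed
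\end{remark}

\end{document}
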